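\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Optimal Mass Movement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
How much work does it take to spread mass over a network, if a move shares mass at one vertex among its neighbors and the moves may be made in any order? On the line, a cubic lower bound for a problem of this kind is what limits the overhang of $n$ blocks to order $n^{1/3}$. We show that on every reversible network, and for every initial distribution, the greedy rule of Gauss and Southwell is optimal up to absolute constants. If some sequence of moves brings the density down to $\eps$ with work $N$, then greedy brings it down to $4\eps$ with work $O(N)$. We also express the optimal work in terms of torsional rigidity, and prove the conjectured bound $O(n^{1/3}\log^{2/3}n)$ on the overhang of weightless blocks.
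\end{abstract}

\section{Introduction}

Paterson and Zwick \cite{PZ} showed that $n$ identical blocks can reach a distance of order $n^{1/3}$ past the edge of a table. Paterson, Peres, Thorup, Winkler and Zwick \cite{PPTWZ} showed that no stack does essentially better. Their proof treats the forces in a stack as masses on a line, and each block as a local move that redistributes them. Plain diffusion carries half of a unit mass to distance $d$ in order $d^3$ moves, and the core of the proof is that no order of moves, however ingenious, improves on this by more than a constant factor.

Recent work on stacks has dealt with unequal blocks \cite{GS} and with exact optima for small~$n$~\cite{ZZC}. Our subject is the phenomenon behind the upper bound. We show that it is present in every reversible network.

\subsection{Does the order matter?}

The same moves are much older than their use for overhang. In the relaxation methods of Gauss, Seidel and Southwell \cite{Sou}, one solves a linear system by cancelling the residual of one equation at a time. For a Laplacian system this passes the residual at a vertex on to its neighbors. The local PageRank algorithm of Andersen, Chung and Lang \cite{ACL} does the same, and calls the move a \emph{push}.

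In each case one must decide which vertex to treat next. The oldest answer is the \emph{greedy}, or Gauss--Southwell, rule: go where the residual is largest. Its convergence rate has been bounded and compared with that of other simple rules (see, e.g., \cite{NSLFK}). Such bounds leave open whether an order tailored to the network and to the input could do far better. It might, for instance, gather mass into large packets and move those.

\subsection{What happens off the line?}

Florescu, Peres and R\'acz \cite{FPR} carried the problem of \cite{PPTWZ} to graphs. They proved that order $n^{d+2}$ moves are necessary and sufficient to take a fixed fraction $p$ of a point mass to distance $n$ in $\mathbb Z^d$. They also treated the comb, trees, and a class of graphs on which random walk has positive speed. Among their open problems are the questions of when the greedy rule is approximately optimal, and of how the cost depends on $p$ as $p\to0$.

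\subsection{Our results}

We take the goal used in relaxation and in local PageRank, which is to make the density small everywhere. For this goal, greedy is \emph{always} approximately optimal (Theorem~\ref{T-main}). The constants do not depend on the network, its degrees, the initial distribution or the accuracy. In the language of algorithms, greedy is instance optimal \cite{FLN} among all orders of moves, with a factor of four of slack in the target. Some slack is unavoidable. We know of no earlier result of this kind.

The method also yields the following.
\begin{itemize}
\item A formula for the optimal work, in terms of the torsional rigidity of sandpile clusters (Theorem~\ref{T-formula}). It is tight up to constants for all lazy walks and all graphs of bounded degree.
\item A principle explaining the exponent $1/3$, as asked for in \cite[Section 6]{PPTWZ}: local moves cannot create torsional rigidity (Theorem~\ref{T-block}).
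\item The number of moves needed to take mass $p$ to distance $n$, uniformly in $p$, on lattices, groups of polynomial growth and standard fractal graphs (Theorem~\ref{T-distance}).
\item The bound for weightless blocks conjectured in \cite{PPTWZ} (Theorem~\ref{T-weightless}).
\end{itemize}
We do not improve the constants for ordinary stacks.

The use of a quadratic energy together with the Cauchy--Schwarz inequality comes from \cite{PPTWZ}, where the energy is called spread. In \cite{FPR} it is built from the potential kernel, and the initial mass is smoothed before the energy is applied. Our additions are to measure the energy only above a \emph{barrier}, to use barriers at all scales at once, and to let greedy and its competitor serve as barriers for each other.

\subsection{Contents}

Section~\ref{S-model} defines the problem and states the main theorem. Section~\ref{S-sand} reviews the divisible sandpile and states the formula for the optimal work. Section~\ref{S-barrier} proves the basic inequality on barriers, and Section~\ref{S-bounds} derives both theorems from it. Section~\ref{S-distance} returns to distance and overhang. Section~\ref{S-concl} lists some open problems.

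\section{The Model}\label{S-model}

\subsection{Networks}

A \emph{network} consists of a finite or countable set $V$, weights $\pi(x)$ with $\inf_x\pi(x)>0$, and a nonnegative matrix $P$ with finitely many nonzero entries in each row, such that
\[
\sum_y P(x,y)\le 1,\qquad \pi(x)P(x,y)=\pi(y)P(y,x).
\]
Thus $P$ describes a reversible random walk that may be killed. For simple random walk on a graph, $\pi(x)$ is the degree of $x$.

For finitely supported functions on $V$ we write
\[
\ip fg=\sum_x\pi(x)f(x)g(x),\qquad \|f\|=\sum_x\pi(x)|f(x)|,\qquad L=I-P .
\]
The operators $P$ and $L$ are symmetric for this inner product. Also $\|Pf\|\le\|f\|$, and $\ip f{Lf}\ge0$, as follows from $2f(x)f(y)\le f(x)^2+f(y)^2$. We let $\one_X$ be the indicator of $X$, and put $\pi(X)=\|\one_X\|$ and $f_+=\max\{f,0\}$.

\subsection{Moves, work and odometers}

A mass distribution is described by its \emph{density} $\rho\ge0$, the mass at $x$ being $\pi(x)\rho(x)$. The initial density $\rho_0$ is finitely supported and otherwise arbitrary.

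\begin{definition}[Moves]
A \emph{move} at $x$ of \emph{size} $\delta$, where $0<\delta\le\rho(x)$, removes mass $\pi(x)\delta$ from $x$ and sends a fraction $P(x,y)$ of it to each $y$. It replaces $\rho$ by $\rho-\delta L\one_x$. The move is \emph{full} if $\delta=\rho(x)$. Its \emph{work} is $\pi(x)$.
\end{definition}

On a graph, the work of a move is the number of neighbors it updates. If the degrees are bounded, the total work is comparable to the number of moves.

\begin{definition}[Odometers]
Consider moves at $x_1,\dots,x_\ell$, of sizes $\delta_1,\dots,\delta_\ell$. The \emph{odometer} after $t$ moves is $v_t=\sum_{s\le t}\delta_s\one_{x_s}$.
\end{definition}

The density after $t$ moves is $\rho_t=\rho_0-Lv_t$. The condition $\delta_t\le\rho_{t-1}(x_t)$ therefore reads
\begin{equation}\label{E-legal}
v_t(x_t)\;\le\;\rho_0(x_t)+Pv_{t-1}(x_t).
\end{equation}

The model includes both examples from the introduction. Let $M$ be symmetric and diagonally dominant, with positive diagonal $\pi$ and nonpositive entries elsewhere, and let $b\ge0$. Put $L=\pi^{-1}M$ and $\rho_0=\pi^{-1}b$. Then moves are relaxation steps for $Mv=b$, starting from $v=0$, with any relaxation parameters in $(0,1]$. If instead $P$ is the lazy walk on a graph multiplied by $1-\alpha$, where $\alpha$ is the teleportation probability, then full moves are the pushes of \cite{ACL}.

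\subsection{The spreading problem}

We can now ask:
\begin{quote}
What is the least work needed to make the density at most $\eps$ everywhere, and which order of moves achieves it?
\end{quote}
We denote the infimum of this work by $\OPT(\eps)$. It is infinite if the task is impossible.

\begin{definition}[Halving rules]
A \emph{halving rule} with target $\lambda$ runs in phases with thresholds $\dots,4\lambda,2\lambda,\lambda$, starting from a threshold that is at least $\max\rho_0$. During a phase it makes full moves, in any order, at vertices whose density exceeds the threshold. The phase ends as soon as there is no such vertex.
\end{definition}

The \emph{greedy rule} always makes a full move at a vertex of maximum density. It is a halving rule for every target simultaneously. Our main theorem is the following.

\begin{theorem}\label{T-main}
For every network, every $\rho_0$ and every $\eps>0$ with $\OPT(\eps)<\infty$, the greedy rule brings the density down to at most $4\eps$ with work at most $5000\,\OPT(\eps)$. So does every halving rule with target $4\eps$.
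\end{theorem}

The target $4\eps$ cannot be replaced by $\eps$. On $\mathbb Z$, take $\eps=1$ and density $1.1$ at the origin, $0.9$ at $\pm1$, and $1$ for $2\le|x|\le n$. One move of size $0.1$ suffices. A full move at the origin, however, forces a move at $\pm1$, which forces one at $\pm2$, and so on out to $\pm n$.

\section{The Levine--Peres sandpile}\label{S-sand}

In the \emph{divisible sandpile} of Levine and Peres \cite{LP}, each vertex keeps a fixed amount of mass and passes on the excess. We recall the least action description of its odometer, with proofs.

\begin{definition}[Barriers]
A \emph{$\lambda$-barrier} is a finitely supported function $a\ge0$ with $\rho_0-La\le\lambda$.
\end{definition}

The final odometer of any sequence that ends with density at most $\lambda$ is a $\lambda$-barrier. Suppose that a $\lambda$-barrier exists, and let $u_\lambda$ be the pointwise infimum of all of them. The barrier condition is $a\ge\rho_0-\lambda+Pa$, and $P$ is monotone, so $u_\lambda$ is itself a $\lambda$-barrier. Its support $D_\lambda$ is the \emph{sandpile cluster}. We have $\rho_0-Lu_\lambda=\lambda$ on $D_\lambda$, since otherwise we could lower $u_\lambda$ at one vertex. As $\lambda$ grows, $u_\lambda$ decreases, and it vanishes once $\lambda\ge\max\rho_0$.

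For a finite set $D$, let $\tau_D(x)$ be the expected number of steps until the walk from $x$ leaves $D$ or is killed. When finite, it vanishes off $D$ and satisfies $L\tau_D=1$ and $\tau_D\ge1$ on $D$. The quantity
\[
T(D)=\|\tau_D\|=\ip{\tau_D}{L\tau_D}
\]
is the discrete form of the \emph{torsional rigidity} of a rod with cross-section $D$ (see \cite{PS}). It increases with $D$, and $T(D)\ge\pi(D)$.

It is finite for $D=D_\lambda$. Otherwise $D_\lambda$ would contain a nonempty set $C$ with $P\one_C=1$ on $C$. Reversibility would give $L\one_C=0$, and we could subtract a small multiple of $\one_C$ from $u_\lambda$.

\begin{lemma}\label{L-sand}
If $\lambda<\lambda'$ and a $\lambda$-barrier exists, then
\[
(\lambda'-\lambda)\,\tau_{D_{\lambda'}}\le u_\lambda-u_{\lambda'}\le(\lambda'-\lambda)\,\tau_{D_\lambda}
\qquad\text{and}\qquad
\|u_\lambda-u_{\lambda'}\|=\int_\lambda^{\lambda'}T(D_s)\,ds .
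\]
\end{lemma}

\begin{proof}
The function $f=u_\lambda-u_{\lambda'}$ is nonnegative and vanishes off $D_\lambda$. It satisfies $Lf=\lambda'-\lambda$ on $D_{\lambda'}$ and $Lf\le\lambda'-\lambda$ on $D_\lambda$. The maximum principle gives the two inequalities. Summing them over fine partitions of $[\lambda,\lambda']$ gives the integral, since $T(D_s)$ is monotone in $s$.
\end{proof}

Define
\[
R(\eps)=\int_\eps^\infty T(D_s)\,\frac{ds}{s},\qquad
\gamma=\inf_xP^2(x,x),\qquad \Gamma=\log_2(1+1/\gamma)\ge1,
\]
with $R(\eps)=\infty$ if there is no $\eps$-barrier. We have $\gamma\ge\frac14$ if $P(x,x)\ge\frac12$ for all $x$, and $\gamma\ge1/\Delta$ for simple random walk on a graph of maximum degree $\Delta$.

\begin{theorem}\label{T-formula}
For every network with $\gamma>0$, every $\rho_0$ and every $\eps>0$,
\[
\frac{R(\eps)}{12\,\Gamma}\;\le\;\OPT(\eps)\;\le\;6\,R(\eps/8).
\]
Every halving rule with target $\eps$ achieves the upper bound.
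\end{theorem}

For a unit mass in $\mathbb Z^d$, the cluster $D_s$ is close to a ball of volume of order $1/s$ \cite{LP}, so $R(\eps)$ has order $\eps^{-1-2/d}$ for small $\eps$. The factor $\Gamma$ is needed in general, as a single vertex with a loop of probability $\sqrt\gamma$ shows. No such factor appears in Theorem~\ref{T-main}, and removing it is the main difficulty in that proof.

\section{Moves and barriers}\label{S-barrier}

\subsection{The energy inequality}

Fix a sequence of moves with odometers $v_0=0,v_1,\dots,v_\ell=v$, and a barrier $a$.

\begin{definition}[Crossing and excess]
Let $x=x_t$. Move $t$ is \emph{below} $a$ if $v_t(x)\le a(x)$, is \emph{above} $a$ if $v_{t-1}(x)\ge a(x)$, and \emph{crosses} $a$ otherwise. Its \emph{excess} is
\[
e_t=(v_t(x)-a(x))_+-(v_{t-1}(x)-a(x))_+ .
\]
\end{definition}

A move below $a$ has excess $0$, and a move above $a$ has excess $\delta_t$. At most one move at each vertex crosses $a$, and none does outside $\supp a$. Note that $\sum_t\pi(x_t)e_t=\|(v-a)_+\|$.

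\begin{lemma}\label{L-energy}
If $a$ is a $\lambda$-barrier and the sequence has work $N$, then
\[
\sum_t\pi(x_t)\,e_t^2\le2\lambda\sum_t\pi(x_t)\,e_t
\qquad\text{and}\qquad \|(v-a)_+\|\le2\lambda N .
\]
\end{lemma}

\begin{proof}
Let $z_t=\max\{v_t,a\}$, so that $z_0=a$ and $z_t=z_{t-1}+e_t\one_{x_t}$. Let $F(z)=\ip{\rho_0}z-\frac12\ip z{Lz}$. For any $z$ and $f$,
\begin{equation}\label{E-F}
F(z+f)-F(z)=\ip{\rho_0-Lz}f-\tfrac12\ip f{Lf}.
\end{equation}
Suppose that $e_t>0$, and write $x=x_t$. By \eqref{E-legal},
\[
z_t(x)=v_t(x)\le\rho_0(x)+Pv_{t-1}(x)\le\rho_0(x)+Pz_{t-1}(x),
\]
that is, $e_t\le(\rho_0-Lz_{t-1})(x)$. Since $\ip{\one_x}{L\one_x}\le\pi(x)$, equation \eqref{E-F} gives
\[
F(z_t)-F(z_{t-1})\ge\tfrac12\pi(x)e_t^2 .
\]
On the other hand, \eqref{E-F} with $z=a$ and $f=(v-a)_+$ gives
\begin{equation}\label{E-total}
F(z_\ell)-F(z_0)\le\lambda\,\|(v-a)_+\| .
\end{equation}
This proves the first inequality. The second follows from it by Cauchy--Schwarz.
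\end{proof}

So above a $\lambda$-barrier the average move has size at most $2\lambda$, whatever the order of moves. Read the other way, this says that a sequence of large moves cannot get far past a barrier.

\begin{lemma}\label{L-large}
Let $a$ be a $\lambda$-barrier. If all moves have size at least $4\lambda$, then those that are not below $a$ have total work at most $\frac98\pi(\supp a)$.
\end{lemma}

\begin{proof}
With $\theta_t=e_t/\lambda$, Lemma~\ref{L-energy} says that $\sum_t\pi(x_t)(\theta_t^2-2\theta_t)\le0$. The bracket is $0$ for a move below $a$, at least $8$ for a move above $a$, and at least $-1$ for a crossing move. The crossing moves have work at most $\pi(\supp a)$, so the moves above $a$ have at most an eighth of that.
\end{proof}

The moves below $a$ have work at most $\|a\|/(4\lambda)$, and $\inf\pi>0$. Hence every halving rule with target at least $4\lambda$ terminates if a $\lambda$-barrier exists.

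\subsection{Why the exponent is one third}

A block in a stack acts on a whole interval at once. Accordingly, let a \emph{block move} on a finite set $B$ add to the odometer any nonnegative function supported in $B$, provided that the density stays nonnegative.

\begin{theorem}\label{T-block}
If block moves on $B_1,\dots,B_\ell$ bring the density down to at most $\eps$, then
\[
\sum_tT(B_t)\;\ge\;\tfrac14\,T(D_{2\eps}).
\]
\end{theorem}

\begin{proof}
We may assume that each $T(B_t)$ is finite and positive. Let $a=u_{2\eps}$, define $z_t$ as before, and let $f_t=z_t-z_{t-1}$. Where $f_t>0$ we have $z_t=v_t$, and so $\rho_0-Lz_t\ge\rho_t\ge0$. Thus \eqref{E-F}, with $z=z_t$ and $f=-f_t$, gives $F(z_t)-F(z_{t-1})\ge\frac12\ip{f_t}{Lf_t}$. As $f_t$ is supported in $B_t$, Cauchy--Schwarz for the form $\ip\cdot{L\,\cdot}$ gives
\[
\|f_t\|^2=\ip{L\tau_{B_t}}{f_t}^2\le T(B_t)\ip{f_t}{Lf_t}.
\]
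By \eqref{E-total}, $\sum_t\|f_t\|^2/T(B_t)\le4\eps\sum_t\|f_t\|$. Hence $\sum_t\|f_t\|\le4\eps\sum_tT(B_t)$. Finally $v\ge u_\eps$, so Lemma~\ref{L-sand} gives $\sum_t\|f_t\|\ge\|u_\eps-u_{2\eps}\|\ge\eps\,T(D_{2\eps})$.
\end{proof}

An interval of $m$ sites in $\mathbb Z$ has $T=m(m+1)(m+2)/3$. So $n$ moves on intervals of bounded length can spread a point mass over a length of order at most $n^{1/3}$. The theorem also accounts for the observation in \cite{PPTWZ} that a long block is no better than many short ones when it is charged the cube of its length.

\section{Bounds on spreading problems}\label{S-bounds}

Throughout this section $\lambda_k=2^k\eps$. The \emph{competitor} is a fixed sequence of moves, of work $N$, that ends with density at most $\eps$. The symbols $x_t,\delta_t,\rho_t,v_t$ and $v$ refer to it. We let $r_t=v-v_t$ be the part of its odometer that is still to come.

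For a halving rule, \emph{phase $k$} is the phase with threshold $\lambda_k$. We write $G_k$ for the work of that phase and $g_k$ for the odometer at its end. Then $g_k$ is a $\lambda_k$-barrier, $g_k\ge g_{k+1}$, and $g_k=0$ for large $k$. All moves up to the end of phase $k$ have size greater than $\lambda_k$.

\subsection{Many barriers at once}

Let $\varphi(\theta)=(3\theta-\theta^2)_+$. Then $\varphi\le\frac94$, and for every $\delta>0$,
\begin{equation}\label{E-seven}
\sum_{k\in\mathbb Z}\varphi(\delta/\lambda_k)\le7 .
\end{equation}
Indeed, if $\theta$ is the largest of the arguments below $3$, the sum equals $6\theta-\frac43\theta^2\le\frac{27}4$.

\begin{lemma}\label{L-many}
Let $a_k$ be a $\lambda_k$-barrier for each $k\ge k_0$. Then
\[
\sum_{k\ge k_0}\frac{\|(v-a_k)_+\|}{\lambda_k}\;\le\;7N+\sum_{(t,k)}\pi(x_t)\,\varphi\Big(\frac{v_t(x_t)-a_k(x_t)}{\lambda_k}\Big),
\]
where the last sum is over the pairs $(t,k)$ such that move $t$ crosses $a_k$.
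\end{lemma}

\begin{proof}
Let $\lambda_k\theta_{tk}$ be the excess of move $t$ over $a_k$. By Lemma~\ref{L-energy}, $\sum_t\pi(x_t)(2\theta_{tk}-\theta_{tk}^2)\ge0$. Therefore
\[
\frac{\|(v-a_k)_+\|}{\lambda_k}=\sum_t\pi(x_t)\theta_{tk}\le\sum_t\pi(x_t)\varphi(\theta_{tk}).
\]
Now sum over $k$. If move $t$ is below $a_k$ then $\theta_{tk}=0$. If it is above $a_k$ then $\theta_{tk}=\delta_t/\lambda_k$, and by \eqref{E-seven} these terms add up to at most $7\pi(x_t)$.
\end{proof}

\subsection{Returning mass}

It remains to control the moves that cross many barriers at once. Such a move nearly finishes the work at its vertex. This is hard to do, since some of the mass sent away comes back.

\begin{lemma}\label{L-return}
For $1\le t\le\ell$ we have $r_t+2\eps\ge P^2r_{t-1}$.
\end{lemma}

\begin{proof}
The final density is $\rho_t-Lr_t\le\eps$, so $r_t\ge\rho_t+Pr_t-\eps$. Move $t$ has just delivered density $\delta_tP\one_{x_t}$, so $\rho_t\ge P(r_{t-1}-r_t)$. Hence $r_t\ge Pr_{t-1}-\eps$. Using this twice, together with $r_{t-1}\ge r_t$, we get $r_t\ge Pr_t-\eps\ge P^2r_{t-1}-2\eps$.
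\end{proof}

When $\gamma$ is tiny, the competitor can indeed skip many scales in one move. The next two lemmas show that a halving rule then skips scales at the same places. Say that a finite set $X$ is \emph{$\zeta$-isolated} if
\[
\ip{P\one_X}{P\one_X}\le\zeta^2\pi(X).
\]

\begin{lemma}\label{L-isolated}
Let $\xi,\eta>0$. Suppose that at each $x\in X$ the competitor makes a move $t=t(x)$ with $r_{t-1}(x)\ge\xi$ and $r_t(x)+2\eps\le\eta$. Then $X$ is $\sqrt{2\eta/\xi}$-isolated.
\end{lemma}

\begin{lemma}\label{L-again}
Let $X$ be $\zeta$-isolated, where $0<\zeta\le1$, and let $j\ge1$. If a halving rule moves at every vertex of $X$ both in phase $k+j$ and in phase $k$, then
\[
\pi(X)\le2^{j+3}\sqrt\zeta\,(G_k+\dots+G_{k+j}).
\]
\end{lemma}

We prove these two lemmas in Section~\ref{SS-deferred}.

\subsection{Proof of Theorem~\ref{T-formula}}

\emph{The lower bound.} Apply Lemma~\ref{L-many} with $a_k=u_{\lambda_k}$ for $k\ge1$. Since $v\ge u_\eps$, Lemma~\ref{L-sand} shows that the left-hand side is at least
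\[
\int_\eps^\infty T(D_s)\sum_{k\ge1:\ \lambda_k\ge s}\frac1{\lambda_k}\,ds\;\ge\;R(\eps).
\]
Therefore
\begin{equation}\label{E-R}
R(\eps)\le7N+\tfrac94\sum_{k\ge1}\pi(D_{\lambda_k}).
\end{equation}

Let $n(x)$ be the number of the competitor's moves at $x$. By Lemma~\ref{L-return}, each of them satisfies $r_t(x)+2\eps\ge\gamma\,r_{t-1}(x)$, and so divides $r(x)+2\eps$ by at most $1+1/\gamma$. It follows that $v(x)+2\eps\le2\eps\cdot2^{\Gamma n(x)}$.

If $x\in D_{\lambda_k}$ with $k\ge1$, then $v(x)\ge u_\eps(x)\ge\lambda_k-\eps$ by Lemma~\ref{L-sand}. Hence $n(x)\ge1$ and $k\le1+\Gamma n(x)\le2\Gamma n(x)$. The sum in \eqref{E-R} is thus at most $2\Gamma N$, and $R(\eps)\le(7+\frac92\Gamma)N\le12\Gamma N$.

\emph{The upper bound.} We show that if $R(\eps)<\infty$, then a halving rule with target $8\eps$ has work at most $6R(\eps)$. For $k\ge3$, apply Lemma~\ref{L-large} to the moves up to the end of phase $k$, with the barrier $u_{\lambda_{k-2}}$. Phase $k$ starts from the odometer $g_{k+1}\ge u_{\lambda_{k+1}}$, and its moves have size greater than $\lambda_k$. Counting separately the moves below the barrier and the rest, we get
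\[
G_k\le\frac{\|u_{\lambda_{k-2}}-u_{\lambda_{k+1}}\|}{\lambda_k}+\frac98\pi(D_{\lambda_{k-2}})
\le\frac1{\lambda_k}\int_{\eps}^{\lambda_{k+1}}T(D_s)\,ds+\frac9{8\ln2}\int_{\lambda_{k-3}}^{\lambda_{k-2}}T(D_s)\frac{ds}s .
\]
Since $\sum_{k:\,\lambda_{k+1}\ge s}1/\lambda_k\le4/s$, the sum over $k\ge3$ is at most $(4+\frac9{8\ln2})R(\eps)\le6R(\eps)$. \qed

\subsection{Proof of Theorem~\ref{T-main}}

Consider a halving rule with target $4\eps=\lambda_2$. It terminates, because $v$ is an $\eps$-barrier. Put
\[
G=\sum_{k\ge2}G_k,\qquad U=\sum_{k\ge3}\frac{\|(v-g_k)_+\|}{\lambda_k}.
\]
Both are finite. We must show that $G\le5000N$.

\medskip\noindent\emph{Step 1: the competitor as a barrier.}
By Lemma~\ref{L-large}, the moves of the halving rule that are not below $v$ have work at most $\frac98\pi(\supp v)\le\frac98N$. The moves of phase $k$ that are below $v$ have work at most $\|(v-g_{k+1})_+\|/\lambda_k$. Hence
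\begin{equation}\label{E-step1}
G\le\tfrac98N+2U .
\end{equation}

\medskip\noindent\emph{Step 2: the halving rule as a family of barriers.}
Apply Lemma~\ref{L-many} with $a_k=g_k$ for $k\ge3$. Call a crossing pair $(t,k)$ \emph{tight} if $r_t(x_t)<5\lambda_k$.

If a crossing pair is not tight, then $(v-g_k)(x_t)\ge5\lambda_k$, and its term is at most
\[
\tfrac94\pi(x_t)\le\tfrac12\,\pi(x_t)\,(v-g_k)(x_t)/\lambda_k .
\]
Each vertex occurs at most once for each $k$, so these terms add up to at most $U/2$.

Now fix $t$ and write $x=x_t$. Let $K_t$ be the set of those $k\ge3$ for which $(t,k)$ is tight and the halving rule moves at $x$ in phase $k$. Given any tight pair $(t,k')$, let $k\ge k'$ be the largest index with $g_k(x)=g_{k'}(x)$. It exists because $g_{k'}(x)>0$, and it belongs to $K_t$. All the $k'$ that lead to the same $k$ have the same numerator $v_t(x)-g_k(x)$. By \eqref{E-seven}, their terms add up to at most $7\pi(x)$.

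With $Q=\sum_t\pi(x_t)|K_t|$, we have shown that $U\le7N+U/2+7Q$. By \eqref{E-step1},
\begin{equation}\label{E-step2}
G\le30N+28Q .
\end{equation}

\medskip\noindent\emph{Step 3: moves that skip many scales.}
Suppose that $|K_t|\ge2$, and again write $x=x_t$. Remove the largest element $k^*$ of $K_t$ to obtain $K'_t$. Let $k^-$ and $k^+$ be the least and greatest elements of $K'_t$. Then
\[
v_{t-1}(x)<g_{k^*}(x)\le g_{k^++1}(x)<g_{k^+}(x)<v_t(x),
\]
and $g_{k^+}(x)-g_{k^++1}(x)>\lambda_{k^+}$. Together with the tightness of $(t,k^-)$, this gives
\begin{equation}\label{E-gap}
r_{t-1}(x)\ge\delta_t>\lambda_{k^+},\qquad r_t(x)+2\eps\le6\lambda_{k^-}.
\end{equation}

Call $k\in K'_t$ \emph{$j$-short} if the next larger element of $K'_t$ is $k+j$ and $112j\le k^+-k^-$. At most $111$ gaps between consecutive elements of $K'_t$ exceed $(k^+-k^-)/112$. Allowing also for $k^+$ and $k^*$, at most $113$ elements of $K_t$ fail to be short.

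Let $X_{k,j}$ be the set of vertices $x_t$ for which $k$ is $j$-short in $K'_t$. Only one move at each vertex crosses $g_k$, so
\begin{equation}\label{E-Q}
Q\le113N+\sum_{k\ge3}\sum_{j\ge1}\pi(X_{k,j}).
\end{equation}

For each vertex of $X_{k,j}$ we have $k^+\ge k+56j$ or $k^-\le k-56j$. Split $X_{k,j}$ into two parts accordingly. By \eqref{E-gap}, Lemma~\ref{L-isolated} applies to the first part with $(\xi,\eta)=(\lambda_{k+56j},6\lambda_k)$, and to the second with $(\xi,\eta)=(\lambda_k,6\lambda_{k-56j})$. So each part is $\zeta$-isolated with $\zeta^2=12\cdot2^{-56j}$, and hence with $\sqrt\zeta\le2^{1-14j}$.

The halving rule moves at every vertex of $X_{k,j}$ in phases $k+j$ and $k$. Applying Lemma~\ref{L-again} to both parts gives
\[
\pi(X_{k,j})\le2^{5-13j}(G_k+\dots+G_{k+j}).
\]
The double sum in \eqref{E-Q} is therefore at most
\[
\sum_{j\ge1}(j+1)\,2^{5-13j}\,G\le\sum_{j\ge1}2^{5-12j}\,G\le\frac G{112}.
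\]
Substituting in \eqref{E-step2}, we obtain $G\le3194N+G/4$. Thus $G\le5000N$. \qed

\subsection{Proofs of the two lemmas on isolated sets}\label{SS-deferred}

\begin{proof}[Proof of Lemma~\ref{L-isolated}]
Fix $x\in X$. If $y\in X$ and $t(y)\ge t(x)$, then $r_{t(x)-1}(y)\ge r_{t(y)-1}(y)\ge\xi$. By Lemma~\ref{L-return},
\[
\xi\sum_{y\in X:\ t(y)\ge t(x)}P^2(x,y)\;\le\;P^2r_{t(x)-1}(x)\;\le\;\eta .
\]
Multiply by $\pi(x)$ and sum over $x$. Since $\pi(x)P^2(x,y)$ is symmetric in $x$ and $y$,
\[
\ip{P\one_X}{P\one_X}=\sum_{x,y\in X}\pi(x)P^2(x,y)\le\frac{2\eta}\xi\,\pi(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-again}]
Let $W=G_k+\dots+G_{k+j}$, and note that $\pi(X)\le W$. Let $h=g_k-g_{k+j+1}$ be the odometer of these phases, and put $\lambda=\lambda_{k+j+1}$. The phases start from a density of at most $\lambda$, for which the zero function is a $\lambda$-barrier, and they end with a nonnegative density. Hence, using Lemma~\ref{L-energy},
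\[
\|h\|\le2\lambda W,\qquad Lh\le\lambda .
\]
A full move in phase $k+j$ removes all the mass then present at a vertex $x\in X$. All the mass moved from $x$ in phase $k$ was delivered by that move or by later ones. Therefore
\begin{equation}\label{E-refill}
Ph>\lambda_k\quad\text{on }X.
\end{equation}

We split $h$ at height $H=\lambda/\zeta$. Let $f=(h-H)_+$ and $Y=\supp f$, so that $\pi(Y)\le\|h\|/H\le2\zeta W$. The lower part satisfies $0\le h-f\le H$, and Cauchy--Schwarz gives
\[
\ip{\one_X}{P(h-f)}=\ip{P\one_X}{h-f}\le\zeta\sqrt{\pi(X)}\sqrt{H\|h\|}\le\sqrt{2\zeta}\,\lambda W .
\]
For the upper part, $Pf\ge Ph-H$, so $Lf\le Lh\le\lambda$ on $Y$. As $\|Pf\|\le\|f\|$,
\[
\sum_{x\notin Y}\pi(x)Pf(x)\le\sum_{x\in Y}\pi(x)Lf(x)\le\lambda\,\pi(Y)\le2\zeta\lambda W .
\]
By \eqref{E-refill}, $\lambda_k\,\pi(X\setminus Y)\le(\sqrt{2\zeta}+2\zeta)\lambda W$. Since $\lambda=2^{j+1}\lambda_k$, $j\ge1$ and $\zeta\le1$,
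\[
\pi(X)\le2\zeta W+2^{j+1}(\sqrt{2\zeta}+2\zeta)W\le2^{j+1}\big(\tfrac12+\sqrt2+2\big)\sqrt\zeta\,W\le2^{j+3}\sqrt\zeta\,W.\qedhere
\]
\end{proof}

\section{From spreading to distance and overhang}\label{S-distance}

\subsection{Time and volume}

Start with a unit mass at a vertex $o$, and regard it as the law of a particle. A move at $x$ of size $\delta$ makes the particle, if it is at $x$, take one step of the walk with probability $\delta/\rho(x)$. Conversely, every list of vertices and probabilities defines a sequence of moves from any starting point. The particle follows the first $S$ steps of a random walk, and $\mathbb ES=\|v\|$. Write $p_s(x,y)=P^s(x,y)/\pi(y)$.

\begin{lemma}\label{L-steps}
For every sequence of work $N$ and every integer $s\ge0$,
\[
\mathbb ES\le s+2N\max_yp_s(o,y).
\]
\end{lemma}

\begin{proof}
The function $a=\sum_{i<s}P^i\rho_0$ has $\|a\|\le s$ and $\rho_0-La=p_s(o,\cdot)$. Apply Lemma~\ref{L-energy}.
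\end{proof}

Now consider simple random walk on an infinite connected graph of bounded degree. Call the graph \emph{$(\alpha,\beta)$-regular}, where $\alpha\ge1$ and $\beta\ge2$, if there are $c,C>0$ such that for all vertices $x,y$ and all integers $r,s\ge1$:
\begin{enumerate}
\item[(i)] the ball $B(x,r)$ has between $cr^\alpha$ and $Cr^\alpha$ vertices;
\item[(ii)] $p_s(x,y)\le Cs^{-\alpha/\beta}$;
\item[(iii)] the walk from $x$ reaches distance $r$ within $s$ steps with probability at most $Cs/r^\beta$;
\item[(iv)] $p_s(x,y)+p_{s+1}(x,y)\ge cs^{-\alpha/\beta}$ whenever $s\ge\operatorname{dist}(x,y)^\beta$.
\end{enumerate}
These are standard consequences of sub-Gaussian heat kernel estimates \cite{GT}. They hold with $(\alpha,\beta)=(d,2)$ for $\mathbb Z^d$ and for Cayley graphs of polynomial growth of degree $d$ \cite{HS}. They hold with $(\log_23,\log_25)$ for the Sierpi\'nski gasket graph \cite{Jon}.

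\begin{theorem}\label{T-distance}
On an $(\alpha,\beta)$-regular graph, the least number of moves that take mass $p$ of a unit point mass to distance at least $n$ is
\[
\Theta\!\left(\frac{n^{\alpha+\beta}}{\log^{\alpha+\beta-1}(1/p)}\right),
\]
uniformly for $n\ge1$ and $2^{-n}\le p\le\frac12$.
\end{theorem}

For $\mathbb Z^d$ and fixed $p$, this is the result of \cite{FPR}.

\begin{proof}
\emph{The lower bound.} We first show that, for some $c_1>0$, fewer than $c_1r^{\alpha+\beta}$ moves make the particle reach distance $r$ at some time with probability less than $\frac12$. For bounded $r$ this holds once $c_1$ is small. For large $r$, let $s=\lfloor r^\beta/(32C)\rfloor$. By (iii), the walk reaches distance $r$ within $8s$ steps with probability at most $\frac14$. So success with probability $\frac12$ forces $\mathbb ES\ge2s$. Lemma~\ref{L-steps} and (ii) then give $N\ge s^{1+\alpha/\beta}/(2C)$, which proves the claim.

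Let $m=\lceil2\log_2(1/p)\rceil+1$ and $r=\lfloor n/(2m)\rfloor$. If $r=0$, the trivial bound of $n$ moves is enough. Otherwise consider the $m$ disjoint shells $\{x:2ri<\operatorname{dist}(o,x)<2r(i+1)\}$, for $0\le i<m$. If there are fewer than $\frac m2c_1r^{\alpha+\beta}$ moves in all, then at least $m/2$ shells contain fewer than $c_1r^{\alpha+\beta}$ moves each.

To cross such a shell, the particle must get to distance $r$ from the vertex where it first reaches the middle of the shell. Until it does, only moves in that shell affect it. Given the past, it therefore succeeds with probability at most $\frac12$. So it reaches distance $n$ with probability at most $2^{-m/2}<p$.

\emph{The upper bound.} One parallel step of the walk inside a set $B$ can be simulated by at most $|B|$ moves: move from each vertex just the mass it had at the start of the step.

Fix an integer $r\ge1$, and let $y_i$ be the vertex at distance $ir$ along a geodesic ray from $o$. Put $s=\lceil(3r)^\beta\rceil$. Start a walk anywhere in $B(y_i,r)$. By (i) and (iv), its probabilities of lying in $B(y_{i+1},r)$ at times $s$ and $s+1$ add up to at least a constant $4c_2>0$. By (iii), for a large constant $A$, it leaves $B(y_i,Ar)$ by time $s+1$ with probability at most $c_2$. Hence $O(r^{\alpha+\beta})$ moves take a fraction $c_2$ of the mass in $B(y_i,r)$ into $B(y_{i+1},r)$.

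Repeat this $\lceil n/r\rceil+1$ times, with $r=\lceil2n\log(1/c_2)/\log(1/p)\rceil$. Mass at least $c_2^2\sqrt p$ then reaches distance $n$, within the stated number of moves. This suffices if $p\le c_2^4$. For larger $p$, simulate $A'n^\beta$ parallel steps inside $B(o,n)$. By (i) and (ii), half of the mass leaves the ball if $A'$ is a large constant.
\end{proof}

\subsection{Weightless blocks}

The argument with shells also applies on the real line. In this subsection, as in \cite{PPTWZ}, a \emph{move} rearranges finitely many point masses inside an interval of length $1$, preserving their total mass and center of mass. It is \emph{extreme} if it sends all the mass in the interval to the endpoints. We use two results from \cite{PPTWZ}, numbered as in the arXiv version.
\begin{enumerate}
\item[(a)] (Theorem 5.8.) Suppose that a sequence of moves produces $\nu$, and that the extreme moves on the same intervals produce $\bar\nu$. Then $\bar\nu$ is obtained from $\nu$ by splitting point masses about their centers. In particular, $\int\phi\,d\nu\le\int\phi\,d\bar\nu$ for convex $\phi$.
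\item[(b)] (Lemma 5.10.) At least $(3/2)^{3/2}r^3$ moves are needed to take half of a unit point mass to distance at least $r$.
\end{enumerate}
The following bound is conjectured after Theorem 5.16 of \cite{PPTWZ}. It matches an example of H{\aa}stad reported there.

\begin{theorem}\label{T-weightless}
There is a constant $c$ with the following property. If $n\ge2$ and $\nu$ is obtained by $n$ moves from a distribution of total mass at most $n$ on $(-\infty,0]$, then $\nu\{x\ge c\,n^{1/3}(\log_2n)^{2/3}\}<1$.
\end{theorem}

\begin{proof}
Let $m=\lceil4\log_2n\rceil+1$, $r=\max\{2,(2n/m)^{1/3}\}$ and $d=4rm$. Then $d=O(n^{1/3}\log^{2/3}n)$. Extreme moves act linearly, so they define a Markov particle whose jumps have length at most $1$. Let $Z\le n$ be its final position. By (a),
\[
\nu\{x\ge d+1\}\le\int(x-d)_+\,d\bar\nu\le n^2\Pr[Z>d].
\]

Of the $m$ intervals $I_i=[4ri,4r(i+1))$, $0\le i<m$, at least $m/2$ contain the centers of at most $r^3$ moves. Take such an interval, and let $z$ be the first position of the particle at or beyond its midpoint. Then $z\le4ri+2r+1$. Until the particle gets to distance $r$ from $z$, only moves centered in $I_i$ affect it.

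Freeze the particle when it gets that far. The resulting operations on its conditional law are still moves. So by (b), given the past, it gets that far with probability less than $\frac12$. It must do so in each of these intervals in turn in order to pass $d$. Hence $\Pr[Z>d]\le2^{-m/2}<n^{-2}$.
\end{proof}

Thus $n$ weightless blocks, with point weights of total weight $n$, can hold a unit weight no farther than $O(n^{1/3}\log^{2/3}n)$ from the table.

\section{Concluding remarks and open problems}\label{S-concl}

Stacks cannot beat $n^{1/3}$ because the order of local moves cannot be used to outrun diffusion. Theorem~\ref{T-main} shows that this has nothing to do with the geometry of the line. On any reversible network, full knowledge of the network and of the input gains only constant factors over the greedy rule.

It matters that a move takes no more mass than is present. Over-relaxation breaks this rule and is known to be much faster on grids \cite{You}. Our bounds say nothing about it, or about initial densities of mixed sign.

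We charged $\pi(x)$ for a move at $x$. Suppose that every move costs $1$ on a graph of unbounded degree. The energy in Lemma~\ref{L-energy} then suggests measuring density as mass divided by $\sqrt{\pi(x)}$. Does Theorem~\ref{T-main} hold in that setting?

For the goal of leaving a given set, Lemma~\ref{L-steps} gives a lower bound on every network, and Theorem~\ref{T-distance} shows that it is sharp on regular ones. On an irregular network it may pay to abandon mass that has entered a trap. We do not have a formula for the optimal work in that problem, or a simple rule that achieves it.

Finally, we made no attempt to optimize the constants $4$ and $5000$. What is the least slack in the target for which the greedy rule stays within a constant factor of the optimal work?

\end{document}
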